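\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\def\gg{\mathfrak{g}}
\def\uu{\mathfrak{u}}
\def\CE{\mathrm{CE}}
\def\W{\mathrm{W}}
\def\inv{\mathrm{inv}}
\def\cs{\mathrm{cs}}
\def\CS{\mathrm{CS}}
\def\vt{\mathrm{vert}}
\def\basic{\mathrm{basic}}
\def\Ann{\mathrm{Ann}}
\def\proof{{Proof.}\hspace{7pt}}
\def\endofproof{\hfill{$\Box$}\par\medskip}

\begin{document}

\title{$L_\infty$-algebra connections and String-like lifts:\\
a short proof of the obstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sati, Schreiber and Stasheff that
lifts through a String-like extension of an $L_\infty$-algebra $\gg$ are
obstructed by a Chern-Simons descent object, whose characteristic class is
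that of the transgressed invariant polynomial $P$. The proof uses no
resolution of $\gg$. It identifies a lift directly with a primitive of one
cocycle in a deRham complex.

The theorem also asserts that the basic cohomology of the Chern-Simons
$L_\infty$-algebra is the cohomology of the invariant polynomials modulo $P$.
We show that this needs a hypothesis: it holds precisely when the class of
$P$ is a regular element. That includes all nonzero invariant polynomials on
ordinary Lie algebras, and the Fivebrane extension of the String Lie
2-algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Green-Schwarz mechanism \cite{GS} the field strength of the $B$-field
is corrected by a Chern-Simons form,
\[
  H = dB + \CS(A)\,, \qquad dH = P(F_A)\,.
\]
Sati, Schreiber and Stasheff \cite{SSS} interpret such data as the lift of a
connection through a \emph{String-like extension} $\gg_\mu \to \gg$, where
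$\mu$ is a cocycle on an $L_\infty$-algebra $\gg$ which transgresses to an
invariant polynomial $P$. Their work culminates in an obstruction theorem
\cite[Theorem 3]{SSS}: the lift is obstructed by an abelian higher bundle
whose characteristic class is $[P(F_A)]$.

\vspace{3mm}
Their proof replaces $\gg$ by an equivalent mapping cone
$(b^{n-1}\uu(1) \to \gg_\mu)$. It constructs a weak inverse to the comparison
map, using 2-morphisms of $L_\infty$-algebras, and then repeats the
construction for Weil algebras. Schmidt \cite{Schmidt} follows this route for
the String Lie 2-algebra, and explains that the Weil algebra of the cone must
be modified for the diagrams to commute. Fiorenza, Schreiber and Stasheff
\cite{FSS} give a more conceptual account, in which $\gg_\mu$ is the homotopy
fiber of $\mu$, presented by a relative Sullivan algebra. For lifts of
connections the cone is again used as a resolution \cite{FSS,Schreiber}.

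\vspace{3mm}
There is also an integral theory. Waldorf describes String connections as
trivializations of the Chern-Simons 2-gerbe \cite{W1} and, building on work of
T\'ellez-Dom\'inguez, proves a lifting theorem for Lie 2-groups with
adjustment \cite{W2}. For ordinary principal bundles, Redden \cite{Redden}
studies the closed forms $\CS(A) - \pi^*H$, and Becker \cite{Becker} treats
the Chern-Weil and Chern-Simons forms together as a cocycle relative to the
bundle projection $\pi$. We borrow this last point of view. As in \cite{SSS},
our coefficients are real and $\gg$ is arbitrary.

\vspace{3mm}
The aim of this note is to remove the resolution. A connection involves three
dg-algebras, which model the fiber, the total space and the base of a
universal bundle. On passing from $\gg$ to $\gg_\mu$, \emph{all three} change
only by freely adjoined generators. A lift is therefore just a choice of
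images $B$ and $H$ for two generators, subject to the two equations above.
This gives both the necessity and the sufficiency of the vanishing of the
obstruction, with no weak cokernels, weak inverses or homotopy fibers.

\vspace{3mm}
The tools are classical. Extending a morphism over one new generator is the
basic step of obstruction theory for Hirsch extensions \cite{Sullivan,GM},
and for descent objects without connection it is implicit in the description
of $\gg_\mu$ in \cite{FSS}. The relative deRham complex is that of \cite{BT}.
The Chern-Simons $L_\infty$-algebra, the equations for forms with values in
it, and the idea of using its basic forms are due to \cite{SSS}. What we add
is that these suffice for the whole theorem, together with the exact range of
validity of its statement on basic cohomology. We take definitions from
\cite{SSS}, but no results.

\vspace{3mm}
Section \ref{plan} contains the definitions and section \ref{results} the
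statements. The algebra is done in section \ref{algebra} and the lifting
problem is solved in section \ref{lifting}. The appendix compares conventions.

\section{The Setting and Plan}
\label{plan}

We write DGCA for differential graded-commutative algebra over $\mathbb{R}$,
and morphisms are morphisms of DGCAs. If $z$ is a closed element of a DGCA
$R$, then ``$R[x]$ with $dx = z$'' is obtained by freely adjoining a
graded-commutative generator $x$.

\subsection{$L_\infty$-algebras and String-like extensions}

As in \cite{SSS}, an $L_\infty$-algebra is a finite dimensional, positively
graded vector space $\gg$ with a differential $d_{\CE}$ on the free
graded-commutative algebra $\wedge^\bullet\gg^*$. It has three DGCAs attached
to it.
\begin{itemize}
\item The {\bf Chevalley-Eilenberg algebra} is
  $\CE(\gg) = (\wedge^\bullet \gg^*, d_{\CE})$.
\item The {\bf Weil algebra} is
  $\W(\gg) = \wedge^\bullet(\gg^* \oplus \sigma\gg^*)$, with
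  $da = d_{\CE}a + \sigma a$ and $d\sigma a = -\sigma d_{\CE}a$ for
  $a \in \gg^*$. Here $\sigma$ raises degrees by one, and is extended as a
  derivation vanishing on $\sigma\gg^*$. Setting $\sigma\gg^*$ to zero gives
  $i^* : \W(\gg) \to \CE(\gg)$.
\item The {\bf invariant polynomials} $\inv(\gg)$ are the basic elements of
  $\W(\gg)$. An element $w$ is \emph{horizontal} if it is killed by
  contraction with $\gg$, that is, if $w \in \wedge^\bullet(\sigma\gg^*)$.
  It is \emph{basic} if $w$ and $dw$ are horizontal.
\end{itemize}
For example, $\CE(b^n\uu(1))$ has one closed generator $h$ of degree $n+1$,
and $\inv(b^n\uu(1))$ has the single generator $\sigma h$.

Throughout we fix $n \geq 1$ and a cocycle $\mu \in \CE(\gg)$ of degree $n+1$
which {\bf transgresses} to $P \in \inv(\gg)$. That is, we are given
$\cs \in \W(\gg)$ with
\begin{equation}
  \label{transgression}
  i^*\cs = \mu\,, \qquad d\,\cs = P\,.
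\end{equation}
The {\bf String-like extension} $\gg_\mu$ and the {\bf Chern-Simons
$L_\infty$-algebra} $\cs_P(\gg)$ are defined by
\begin{align*}
  \CE(\gg_\mu) &= \CE(\gg)[b]\,, & db &= -\mu\,,\\
  \CE(\cs_P(\gg)) &= \W(\gg)[c][b]\,, & db &= c - \cs\,, \qquad dc = P\,,
\end{align*}
with $b$ of degree $n$ and $c$ of degree $n+1$. The second algebra is
$\W(\gg_\mu)$, written with the generator $c = \sigma b + \cs - \mu$ in place
of $\sigma b$. It sits in a sequence
\begin{equation}
  \label{column}
  \CE(\gg_\mu) \longleftarrow \CE(\cs_P(\gg)) \longleftarrow
  \cs_P(\gg)_{\basic}\,.
\end{equation}
The left map sets $\sigma\gg^*$ and $c$ to zero. Horizontal now means killed
by contraction with $\gg_\mu$, that is, contained in
$\wedge^\bullet(\sigma\gg^*)[c]$, and basic is defined as before.

\subsection{Descent objects and connections}

Let $\pi : Y \to X$ be a surjective submersion. The vertical forms
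$\Omega^\bullet_{\vt}(Y)$ are the quotient of $\Omega^\bullet(Y)$ by the forms
which vanish on all fibers. We write $\omega \mapsto \omega_{\vt}$ for the
quotient map.

\begin{definition}[descent objects and connections]
A $\gg$-descent object is a morphism
$A_{\vt} : \CE(\gg) \to \Omega^\bullet_{\vt}(Y)$. A connection on it is a
commutative diagram
\begin{equation}
  \label{connection}
  \vcenter{\xymatrix@R=16pt{
    \Omega^\bullet_{\vt}(Y) && \CE(\gg) \ar[ll]_{A_{\vt}} \\
    \Omega^\bullet(Y) \ar[u] && \W(\gg) \ar[ll]_{A} \ar[u]_{i^*} \\
    \Omega^\bullet(X) \ar[u]^{\pi^*} && \inv(\gg) \ar[ll]_{K} \ar[u]
  }}
\end{equation}
Its characteristic classes are the $[K(w)] \in H^\bullet_{\mathrm{dR}}(X)$,
for closed $w \in \inv(\gg)$.
\end{definition}

In \cite{SSS} the fibers of $\pi$ are taken to be connected for descent
objects, and arbitrary once there is a connection. Connectedness plays no role
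below.

A {\bf concordance} between two such objects consists of the same data with
$Y$ and $X$ replaced by $Y \times I$ and $X \times I$, restricting to the two
objects at the ends of $I = [0,1]$. Vertical forms on $Y \times I$ are taken
over $X$, so they may contain $dt$. An object is {\bf trivial} if it is
concordant to the one which vanishes in positive degrees. A {\bf refinement}
is the pullback along a surjective submersion $Y' \to Y$.

\subsection{The lifting problem}

\begin{definition}[lifts]
A lift of a descent object is an extension of $A_{\vt}$ to $\CE(\gg_\mu)$.
A lift of a connection is an extension of $A_{\vt}$, $A$ and $K$ to the three
algebras (\ref{column}) for which both squares still commute.
\end{definition}

We abbreviate
\[
  \mu(A_{\vt}) := A_{\vt}(\mu)\,, \qquad \CS(A) := A(\cs)\,, \qquad
  K_P := K(P)\,.
\]
The plan is to show that lifts of $A_{\vt}$ are primitives of
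$-\mu(A_{\vt})$ in $\Omega^\bullet_{\vt}(Y)$, and that lifts of the connection
are primitives of $(K_P,\CS(A))$ in the {\bf relative deRham complex}
\[
  \Omega^k(\pi) = \Omega^k(X) \oplus \Omega^{k-1}(Y)\,, \qquad
  D(G,C) = (dG,\ \pi^*G - dC)\,.
\]

\section{Statement of the main results}
\label{results}

Theorem 3 of \cite{SSS} makes two assertions. The first is contained in items
1 and 2 of the following theorem, and item 3 is its version for connections.

\begin{theorem}[the obstruction to a String-like lift]
\label{main}
Let $\gg$ be any $L_\infty$-algebra, $\mu$ any cocycle of degree $n+1$ which
transgresses to $P$, and $A_{\vt}$ any $\gg$-descent object.
\begin{enumerate}
\item $A_{\vt}$ lifts to a $\gg_\mu$-descent object if and only if the
  $b^n\uu(1)$-descent object $\mu(A_{\vt})$ is trivial.
\item Every connection on $A_{\vt}$ induces a connection $(K_P,\CS(A))$ on
  $\mu(A_{\vt})$. Its single characteristic class is $[K_P]$, the class of
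  the original connection which corresponds to $P$.
\item The connection on $A_{\vt}$ lifts if and only if $(K_P,\CS(A))$ is
  trivial. It lifts after a refinement if and only if $[K_P] = 0$ in
  $H^{n+2}_{\mathrm{dR}}(X)$.
\end{enumerate}
Moreover, an object which is concordant to one that lifts does itself lift.
\end{theorem}

This is propositions \ref{descent lifts}, \ref{induced} and
\ref{connection lifts} together with corollary \ref{refinement}.

The second assertion is that $H^\bullet(\cs_P(\gg)_{\basic})$ is
$H^\bullet(\inv(\gg))$ modulo the ideal $\langle P\rangle$ generated by $[P]$.
For general $\gg$ this is false, as we show in \ref{algebra examples}. To
state what is true, let $\Ann(P) \subset H^\bullet(\inv(\gg))$ be the
annihilator of $[P]$. Call $[P]$ {\bf regular} if $\Ann(P)$ is as small as
graded commutativity allows: $\Ann(P) = 0$ for $P$ of even degree, and
$\Ann(P) = \langle P\rangle$ for $P$ of odd degree.

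\begin{theorem}[basic cohomology of the Chern-Simons algebra]
\label{second}
The map
\begin{equation}
  \label{comparison}
  H^\bullet(\inv(\gg))/\langle P\rangle \longrightarrow
  H^\bullet(\cs_P(\gg)_{\basic})
\end{equation}
induced by the inclusion is an isomorphism if and only if $[P]$ is regular.
For $\mu$ of odd degree it is always injective, and its cokernel is $\Ann(P)$
with degrees raised by $n+1$.
\end{theorem}

This is proposition \ref{cohomology}, which is not needed for theorem
\ref{main}. We check in \ref{algebra examples} that $[P]$ is regular in the
following {\bf applications}:
\begin{itemize}
\item every nonzero $P$ on an ordinary Lie algebra, in particular the String
  extension;
\item the Fivebrane extension of the String Lie 2-algebra.
\end{itemize}

\section{Differential graded-commutative algebra}
\label{algebra}

\subsection{Adjoining a generator}

\begin{proposition}
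\label{extension}
Let $R[x]$ have $dx = z$. The extensions to $R[x]$ of a morphism $f : R \to S$
correspond to the elements $s \in S$, of the degree of $x$, with $ds = f(z)$.
\end{proposition}
\proof
Each $s$ of that degree gives exactly one algebra map which extends $f$ and
sends $x$ to $s$. This map commutes with $d$ if and only if it does so on $x$.
\endofproof

By definition this applies to the first two algebras in (\ref{column}). The
point is that it also applies to the third.

\begin{proposition}
\label{basic}
We have $\cs_P(\gg)_{\basic} = \inv(\gg)[c]$, with $dc = P$.
\end{proposition}
\proof
A horizontal element is $w = \sum_k c^k w_k$ with
$w_k \in \wedge^\bullet(\sigma\gg^*)$, where $k \leq 1$ if $c$ is odd. Then
\[
  dw = \sum_k k\,c^{k-1} P w_k + \sum_k \pm\, c^k\, dw_k\,.
\]
The first sum is horizontal because $P$ is. The second is horizontal if and
only if every $dw_k$ is.
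\endofproof

\subsection{Cohomology of basic forms}

The following is the algebraic form of the Gysin and Wang sequences.

\begin{proposition}
\label{cohomology}
Write $J = \inv(\gg)$ and $E = J[c]$. If $c$ is odd, there is an exact
sequence
\[
  0 \to H^\bullet(J)/\langle P\rangle \to H^\bullet(E) \to \Ann(P) \to 0\,,
\]
in which the surjection lowers degrees by $n+1$. If $c$ is even,
(\ref{comparison}) is an isomorphism if and only if
$\Ann(P) = \langle P\rangle$.
\end{proposition}
\proof
The derivation $\partial = \partial/\partial c$ of $E$ graded-commutes with
$d$ and has kernel $J$. Its image is $J$ if $c$ is odd, and $E$ if $c$ is
even. Consider the long exact sequence of
\[
  0 \to J \stackrel{j}{\to} E \stackrel{\partial}{\to} \partial E \to 0\,.
\]
For closed $w \in J$ we have $w = \partial(cw)$ and $d(cw) = Pw$, so the
connecting map $\delta$ sends $[w]$ to $[P][w]$. For odd $c$ this is the
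claim.

Let $c$ be even. In cohomology, $\delta j$ is multiplication by $[P]$. If
(\ref{comparison}) is an isomorphism, then $j$ is onto, so $\partial = 0$ and
$\delta$ is injective. Hence $\Ann(P) = \ker j = \langle P\rangle$.

Conversely let $\Ann(P) = \langle P\rangle$. We show by induction on the
degree that each $e \in H^\bullet(E)$ is in the image of $j$. Since
$\partial e$ has lower degree, $\partial e = j\alpha$ for some $\alpha$. Then
$[P]\alpha = \delta\partial e = 0$, so $\alpha \in \langle P\rangle$. As
$P = dc$, this gives $\partial e = j\alpha = 0$, and so $e$ is in the image of
$j$. Finally
$\ker j = \mathrm{im}\,\delta = \mathrm{im}\,\delta j = \langle P\rangle$.
\endofproof

\subsubsection{Examples}
\label{algebra examples}

\paragraph{Ordinary Lie algebras, String and Fivebrane.}
Suppose that $d_{\CE}$ has no linear term. Then $d$ maps
$\wedge^\bullet(\sigma\gg^*)$ into the ideal generated by $\gg^*$, which
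contains no nonzero horizontal element. Hence
$H^\bullet(\inv(\gg)) = \inv(\gg) \subset \wedge^\bullet(\sigma\gg^*)$. The
last algebra is a free module over the polynomial ring on its even generators.
So $[P]$ is regular whenever $P$ is a nonzero element of that polynomial ring.

This covers every $P \neq 0$ on an ordinary Lie algebra. It also covers the
second Pontrjagin polynomial of $\mathfrak{so}(N)$, regarded as an invariant
polynomial on the String Lie 2-algebra $\mathfrak{so}(N)_{\mu_3}$.

\paragraph{A class which is not regular.}
Let $\CE(\gg)$ have generators $y$ of degree 2, $x,u$ of degree 3 and $v,e$ of
degree 4, where $x,y,v$ are closed and
\[
  d_{\CE}\,u = v + \tfrac12 y^2\,, \qquad d_{\CE}\,e = yx\,.
\]
The 3-cocycle $\mu = x$ is not exact, and it transgresses to $P = \sigma x$
with $\cs = x$. In $\W(\gg)$ the elements $\sigma x,\sigma y,\sigma v$ are
closed, while
\[
  d\sigma u = -\sigma v - y\,\sigma y\,, \qquad
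  d\sigma e = -(\sigma y)\,x - y\,\sigma x\,.
\]
The degree 4 part of $\inv(\gg)$ is thus spanned by the closed element
$\sigma x$, so $[\sigma v] \neq 0$ in $H^5(\inv(\gg))$. Since
$(\sigma y)^2 = 0$, the horizontal element
$z = \sigma e\,\sigma y - \sigma x\,\sigma u$ satisfies
\[
  dz = \sigma x\,\sigma v = P\,\sigma v\,.
\]
Hence $z \in \inv(\gg)$ and $[\sigma v] \in \Ann(P)$. By proposition
\ref{cohomology} the two sides of (\ref{comparison}) have different dimensions
in degree 8. An additional class is represented by $c\,\sigma v - z$.

\section{Chern-Simons bundles: the lifting problem}
\label{lifting}

\subsection{Abelian descent objects}

Taking the images of $h$ and $\sigma h$ in (\ref{connection}), we see that
\begin{itemize}
\item a $b^n\uu(1)$-descent object is a closed element of
  $\Omega^{n+1}_{\vt}(Y)$;
\item one with connection is a closed element $(G,C)$ of $\Omega^{n+2}(\pi)$.
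  Its underlying descent object is $C_{\vt}$ and its single characteristic
  class is $[G]$.
\end{itemize}

\begin{proposition}
\label{stokes}
In both cases, two objects are concordant if and only if they are
cohomologous.
\end{proposition}
\proof
If $\omega_1 - \omega_0 = d\beta$, then $\omega_0 + d(t\beta)$ is a
concordance, and likewise with $D$ in place of $d$. Conversely, integration
over $I$ satisfies
\begin{equation}
  \label{homotopy}
  \omega|_{t=1} - \omega|_{t=0}
  = d\textstyle\int_I \omega + \int_I d\omega\,.
\end{equation}
So the ends of a closed vertical form $\omega$ differ by $d\int_I\omega$, and
the ends of a closed pair $(G,C)$ differ by $D(\int_I G, -\int_I C)$.
\endofproof

\subsection{Lifts of descent objects}

\begin{proposition}
\label{descent lifts}
The lifts of $A_{\vt}$ correspond to the vertical $n$-forms $B$ with
$dB = -\mu(A_{\vt})$. One exists if and only if $\mu(A_{\vt})$ is trivial.
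\end{proposition}
\proof
The first statement is proposition \ref{extension} for $\CE(\gg)[b]$. The
second then follows from proposition \ref{stokes}.
\endofproof

\begin{proposition}
\label{induced}
For any connection on $A_{\vt}$, the pair $(K_P,\CS(A))$ is a connection on
$\mu(A_{\vt})$ with characteristic class $[K_P]$.
\end{proposition}
\proof
Applying $A$ to (\ref{transgression}) and using (\ref{connection}) gives
$\CS(A)_{\vt} = \mu(A_{\vt})$ and $d\,\CS(A) = \pi^*K_P$. Also
$dK_P = K(dP) = 0$.
\endofproof

\subsection{Lifts of connections}

\begin{proposition}
\label{connection lifts}
The lifts of a connection correspond to the pairs
$(H,B) \in \Omega^{n+1}(\pi)$ with $D(H,B) = (K_P,\CS(A))$, that is, with
\begin{equation}
  \label{GS equations}
  dH = K_P\,, \qquad dB = \pi^*H - \CS(A)\,.
\end{equation}
One exists if and only if $(K_P,\CS(A))$ is trivial.
\end{proposition}
\proof
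We apply proposition \ref{extension} to the rows of (\ref{connection}), from
the bottom up.

By proposition \ref{basic}, an extension of $K$ is a form $H$, the image of
$c$, which satisfies the first equation.

The lower square commutes precisely if the extension of $A$ sends $c$ to
$\pi^*H$. This is allowed, since $d\pi^*H = A(P)$. What remains to be chosen
is a form $B$, the image of $b$, which satisfies the second equation.

The upper square commutes on $c$, since $(\pi^*H)_{\vt} = 0$. It commutes on
$b$ precisely if the extension of $A_{\vt}$ sends $b$ to $B_{\vt}$. This is
allowed, since the vertical part of the second equation is
$dB_{\vt} = -\mu(A_{\vt})$.

The last statement now follows from proposition \ref{stokes}.
\endofproof

\begin{corollary}
\label{refinement}
A connection lifts after a refinement if and only if $[K_P] = 0$. With or
without connection, the existence of a lift is invariant under concordance.
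\end{corollary}
\proof
Refinement does not change $K_P$, so a lift on any refinement gives
$K_P = dH$. Conversely, if $K_P = dH$, then $\pi^*H - \CS(A)$ is closed. By
the Poincar\'e lemma it has a primitive $B$ on the disjoint union $Y'$ of a
cover of $Y$ by open balls. This solves (\ref{GS equations}) on $Y'$.

Evaluating a concordance on $\mu$, or on $(P,\cs)$, gives a concordance
between the obstructions at its two ends. By proposition \ref{stokes}, one of
them is exact if and only if the other is.
\endofproof

This completes the proof of theorem \ref{main}.

\paragraph{Remark.}
Only the Poincar\'e lemma requires $Y$ to be a manifold. The rest uses just
that the left column of (\ref{connection}) is a sequence of DGCAs whose
composite vanishes in positive degrees, with concordances defined by tensoring
it with $\Omega^\bullet(I)$. It therefore applies to generalized smooth spaces
as well.

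\subsubsection{Examples}
\label{lifting examples}

\paragraph{String lifts.}
Let $Y \to X$ be a principal $\mathrm{Spin}(N)$-bundle with connection $A$,
let $P$ be the first Pontrjagin polynomial and $\mu$ the corresponding
multiple of $\langle\cdot,[\cdot,\cdot]\rangle$. The obstruction is the
Chern-Simons 3-bundle, and $A$ lifts after a refinement precisely if the real
first Pontrjagin class vanishes.

\paragraph{The role of the connection.}
The criterion $[K_P] = 0$ concerns lifts of connections, and not of bare
descent objects. Take the Hopf bundle $S^5 \to \mathbb{C}P^2$, and regard its
standard connection as $\mathfrak{su}(2)$-valued through
$\uu(1) \subset \mathfrak{su}(2)$. Let $P$ be the Killing form. The fibers are
1-dimensional, so $\mu(A_{\vt}) = 0$ and the descent object lifts. But $K_P$
is a nonzero multiple of the square of the K\"ahler form, so the connection
lifts on no refinement.

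\appendix

\section{Appendix: Comparison with the original formulation}

Nothing here is used above.

\paragraph{Counting $b$ as horizontal.}
The computation of $\cs_P(\gg)_{\basic}$ in \cite{SSS} assumes $\mu$ of odd
degree and contracts only with $\gg$. The horizontal elements are then $R[b]$,
where $R = \wedge^\bullet(\sigma\gg^*)[c]$. For $\mu \neq 0$ this gives the
same basic forms, so that theorem \ref{second} and the counterexample apply to
that convention too.

Indeed, suppose that $w = \sum_{k \leq m} b^k w_k$, with $w_k \in R$ and
$m \geq 1$, has $dw \in R[b]$. The coefficient of $b^{m-1}$ shows that
$dw_{m-1} - m\,\cs\,w_m \in R$. Put $\sigma c = 0$. Then $\sigma$ anticommutes
with $d$ on $\W(\gg)[c]$ and kills $R$, so $\sigma(\cs)\,w_m = 0$.

Expand $\sigma(\cs)$ in monomials in $\gg^*$ with coefficients in $R$. Each
coefficient annihilates $w_m$. The part of $\sigma(\cs)$ linear in
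$\sigma\gg^*$ is $\sigma\mu$, and $\mu$ involves an odd generator $a$. So some
coefficient contains a nonzero multiple of the even generator $\sigma a$ as a
term. Such an element is not a zero divisor in $R$, as one sees from the terms
with the fewest odd generators. Hence $w_m = 0$, and by induction $w \in R$.

\paragraph{Using $\sigma b$ in place of $c$.}
The lifting diagrams of \cite{SSS} are first drawn with $\inv(\gg_\mu)$, before
$\W(\gg_\mu)$ is replaced by $\CE(\cs_P(\gg))$. A lift of a connection in that
sense still contains a lift of $A_{\vt}$, so it is obstructed by
$\mu(A_{\vt})$.

For an ordinary Lie algebra and $\mu \neq 0$ of odd degree $n+1 \geq 3$, this
is the only obstruction. Let $w_0 + (\sigma b)w_1$ be basic, with
$w_0,w_1 \in \wedge^\bullet(\sigma\gg^*)$. The part of its differential of
length $n$ in $\gg^*$ is $(\sigma\mu)w_1$, so $w_1 = 0$. Thus
$\inv(\gg_\mu) = \inv(\gg)$, and any $B \in \Omega^n(Y)$ with
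$dB_{\vt} = -\mu(A_{\vt})$ gives a lift. The Hopf example in
\ref{lifting examples} then shows that one must use (\ref{column}) for $[K_P]$
itself to be an obstruction.

\paragraph{The two preparatory theorems.}
Theorem 1 of \cite{SSS} says that concordances preserve characteristic classes
and that gauge transformations preserve characteristic forms. The first claim
is (\ref{homotopy}) on $X \times I$. A gauge transformation is a concordance
$\tilde A$ for which $\tilde A(\sigma\gg^*)$ contains no $dt$. For
$w \in \inv(\gg)$, neither $\tilde A(w)$ nor its differential then contains
$dt$, so $\tilde A(w)$ is independent of $t$.

In Theorem 2 of \cite{SSS}, the extension $b^{n-1}\uu(1) \to \gg_\mu \to \gg$
is dual to $\CE(\gg) \to \CE(\gg)[b] \to \mathbb{R}[b]$, and the isomorphism
$\CE(\cs_P(\gg)) \simeq \W(\gg_\mu)$ is the change of generator in section
\ref{plan}. This algebra is freely generated by the $a \in \gg_\mu^*$ and
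their differentials, so $a \mapsto ta$ is a concordance which contracts it.
We do not use or discuss the ``weakly exact'' sequence of that theorem.

\begin{thebibliography}{99}

\bibitem{Becker}
C.~Becker, \emph{Cheeger-Chern-Simons theory and differential String classes},
arXiv:1404.0716.

\bibitem{BT}
R.~Bott and L.~Tu, \emph{Differential forms in algebraic topology},
Springer, 1982.

\bibitem{FSS}
D.~Fiorenza, U.~Schreiber and J.~Stasheff, \emph{\v{C}ech cocycles for
differential characteristic classes -- an $\infty$-Lie theoretic
construction}, Adv. Theor. Math. Phys. {\bf 16} (2012), arXiv:1011.4735.

\bibitem{GS}
M.~Green and J.~Schwarz, \emph{Anomaly cancellations in supersymmetric $D=10$
gauge theory and superstring theory}, Phys. Lett. B {\bf 149} (1984), 117--122.

\bibitem{GM}
P.~Griffiths and J.~Morgan, \emph{Rational homotopy theory and differential
forms}, Birkh\"auser, 1981.

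\bibitem{Redden}
C.~Redden, \emph{String structures and canonical 3-forms},
Pacific J. Math. {\bf 249} (2011), 447--484.

\bibitem{SSS}
H.~Sati, U.~Schreiber and J.~Stasheff, \emph{$L_\infty$-algebra connections
and applications to String- and Chern-Simons $n$-transport}, arXiv:0801.3480.

\bibitem{Schmidt}
L.~Schmidt, \emph{Twisted Weil algebras for the String Lie 2-algebra},
arXiv:1903.02873.

\bibitem{Schreiber}
U.~Schreiber, \emph{Differential cohomology in a cohesive $\infty$-topos},
arXiv:1310.7930.

\bibitem{Sullivan}
D.~Sullivan, \emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES {\bf 47} (1977), 269--331.

\bibitem{W1}
K.~Waldorf, \emph{String connections and Chern-Simons theory},
Trans. Amer. Math. Soc. {\bf 365} (2013), 4393--4432.

\bibitem{W2}
K.~Waldorf, \emph{Adjusted connections on non-abelian bundle gerbes},
arXiv:2604.24513.

\end{thebibliography}

\end{document}
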